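\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\can}{can}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ps}[1]{_{(#1)}}
\newcommand{\ns}[1]{_{\langle #1\rangle}}
\newcommand{\wbar}[1]{\overline{#1}}

\title{Cyclic Words and Quantum Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Maszczyk and S\"utl\"u which identifies the relative cyclic module of a homogeneous coalgebra-Galois extension with a Hopf-cyclic module with adjoint coefficients. The tensor sign is treated as a letter $x$ in an algebra, so that the isomorphism becomes a product of conjugates of $x$. One commutator identity then shows that it is well defined and bijective, and each cyclic structure map is checked on a single factor. The argument also applies to non-homogeneous extensions.

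\smallskip
\noindent\emph{Key words:} relative cyclic homology; Hopf-cyclic homology; coalgebra-Galois extensions; translation map

\smallskip
\noindent\emph{Mathematics Subject Classification:} 19D55; 16T05; 16T15
\end{abstract}

\section{Introduction}

The Takeuchi--Galois correspondence, which originates in~\cite{Take72}, attaches to a quotient right module coalgebra $\cC$ of a Hopf algebra $\cH$ the subalgebra $\cB=\cH^{\co\cC}$. Geometrically, it passes from a quantum stabilizer to its orbit. Each side carries a cyclic module. The extension $\cB\subseteq\cH$ has the relative cyclic module of Kadison~\cite{Kadi89}, and $\cC$ has Hopf-cyclic modules with stable anti-Yetter--Drinfeld (SAYD) coefficients~\cite{HKRS,JaraStef06}.

Maszczyk and S\"utl\"u~\cite[Theorem~3.4]{MS15} proved that the two agree when the coefficients are the adjoint ones. This note gives a short proof of their theorem, with the same hypotheses and the same maps.

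\smallskip
\noindent\textbf{Theorem~\ref{main}.} \emph{Let $\cC=\cH/\cI$ be the quotient of a Hopf algebra by a coideal right ideal, and assume that $\cH$ is $\cC$-Galois over $\cB=\cH^{\co\cC}$. Then the maps
\[
\psi_n\colon\ \rC_n(\cC,\ad(\cH))_{\cH}\longrightarrow \rC_n(\cH\mid\cB)
\]
given by~\eqref{psi} form an isomorphism of cyclic modules, with inverse~\eqref{phi}.}
\smallskip

The proof in~\cite{MS15} consists of eleven Sweedler computations on tensors of arbitrary length. Four show that the two maps are well defined, two that they are mutually inverse, and five that the cyclic structure is preserved. The same authors later treated non-homogeneous extensions~\cite{MS17}. There the comparison passes through the Hopf algebroid cyclic objects of two corings, which are related by the canonical map. The earlier Hopf--Galois theorem of Jara--\c{S}tefan~\cite[Theorem~3.7]{JaraStef06} requires the coacting coalgebra to be a Hopf algebra, so it does not apply to a general $\cH/\cI$.

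Our proof uses the product which concatenates tensors. We write $x$ for $1\otimes_{\cB}1$. A relative cyclic chain is then a word in $x$ and elements of $\cH$, taken modulo commutators with $\cH$, and the isomorphism is
\[
(c^0\otimes\cdots\otimes c^n)\otimes_{\cH}h\ \longmapsto\ [h\,\tau(c^0)\cdots\tau(c^n)],
\qquad \tau(\wbar g)=S(g\ps1)\,x\,g\ps2 .
\]
Before passing to quotients, this map is bijective by the Galois condition. Identity~\eqref{key} shows that it carries the relations defining $\otimes_{\cH}$ exactly onto the commutators. This replaces the first six computations above, and no inverse has to be constructed. A face erases one letter $x$, a degeneracy doubles it, and the cyclic operator moves the last factor to the front. The other five computations thus become three one-line identities for a single factor $\tau(c)$.

Several ingredients are known. The algebra of words underlies the Amitsur complex, see~\cite{Brze03}. Lemma~\ref{words} is an elementary form of the description of relative cyclic homology by the Sweedler coring, found in B\"ohm--\c{S}tefan~\cite{BohmStef08} and used in~\cite{MS17}, which is the work closest to ours. Cyclic words with an adjoined letter are used in cyclic homology by Ginzburg--Schedler~\cite{GinzSche12}, and the view of SAYD coefficients as traces is developed in~\cite{HKS}. The formula for $\tau$ is in~\cite{BrzeHaja09}, and the canonical map is iterated in~\cite{JaraStef06,Kadi14,MS15}. The contribution of this note is the direct argument from the product formula and~\eqref{key}. It uses no result of these papers, and no theory of corings or Hopf algebroids.

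\section{Preliminaries}

This section fixes the Galois condition and the two cyclic modules, with the conventions of~\cite{MS15}. We work over a field $k$. The letter $\cH$ denotes a Hopf algebra with counit $\varepsilon$ and antipode $S$. Comultiplications are written $h\ps1\otimes h\ps2$, and right coactions $m\ns0\otimes m\ns1$.

\subsection{Homogeneous coalgebra-Galois extensions}

Let $\cI\subseteq\cH$ be a coideal and a right ideal, and let $\wbar h$ be the class of $h$ in $\cC=\cH/\cI$. Then $\cC$ is a right $\cH$-module coalgebra, with $\wbar g\cdot h=\wbar{gh}$. The extension
\[
\cB=\cH^{\co\cC}:=\{b\in\cH\mid b\ps1\otimes\wbar{b\ps2}=b\otimes\wbar1\}\subseteq\cH
\]
is \emph{$\cC$-Galois} if the left $\cH$-linear map
\[
\can\colon\ \cH\otimes_{\cB}\cH\longrightarrow\cH\otimes\cC,
\qquad h\otimes_{\cB}g\mapsto hg\ps1\otimes\wbar{g\ps2},
\]
is bijective.

\subsection{The relative cyclic module of an algebra extension}\label{relative}

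For a $\cB$-bimodule $\cM$, let $[\cM]_{\cB}$ be its quotient by the span $[\cM,\cB]$ of the commutators $[m,b]=mb-bm$. The cyclic module of an algebra extension $\cB\subseteq\cA$ is
\[
\rC_n(\cA\mid\cB)=[\cA^{\otimes_{\cB}n+1}]_{\cB}.
\]
On $[a^0\otimes_{\cB}\cdots\otimes_{\cB}a^n]_{\cB}$, the face $d_i$ with $i<n$ multiplies $a^i$ and $a^{i+1}$, while $d_n$ removes $a^n$ and replaces $a^0$ by $a^na^0$. The degeneracy $s_i$ inserts $1$ after $a^i$. The cyclic operator $t_n$ moves the last tensorand to the front.

\subsection{The Hopf-cyclic module of a module coalgebra}

Let $\cC$ be a right $\cH$-module coalgebra. Let $\cM$ be a left-right SAYD module, that is, a left $\cH$-module and right $\cH$-comodule with
\[
(hm)\ns0\otimes(hm)\ns1=h\ps2m\ns0\otimes h\ps3m\ns1S(h\ps1),
\qquad m\ns1m\ns0=m.
\]
With $\cH$ acting diagonally on tensor powers of $\cC$, put
\[
\rC_n(\cC,\cM)_{\cH}=\cC^{\otimes n+1}\otimes_{\cH}\cM.
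\]
On $(c^0\otimes\cdots\otimes c^n)\otimes_{\cH}m$, the face $d_i$ applies $\varepsilon$ to $c^i$ and the degeneracy $s_i$ applies $\Delta$ to $c^i$, for $0\le i\le n$. The cyclic operator is
\begin{equation}\label{hopf-t}
t_n\big((v\otimes c)\otimes_{\cH}m\big)=(c\cdot m\ns1\otimes v)\otimes_{\cH}m\ns0,
\qquad v\in\cC^{\otimes n},\quad c\in\cC.
\end{equation}
The adjoint SAYD module $\ad(\cH)$ is $\cH$ with the left action $p\triangleright h=p\ps2hS(p\ps1)$ and the right coaction $\Delta$.

\section{Relative and Hopf-cyclic chains as cyclic words}

The first two subsections contain the proof of the theorem. The third extends it to the setting of~\cite{MS17}, and the fourth illustrates it for groups.

\subsection{The algebra of words}

For an algebra extension $\cB\subseteq\cA$, put $\cR_n=\cA^{\otimes_{\cB}n+1}$. The product
\[
(\cdots\otimes_{\cB}a)(a'\otimes_{\cB}\cdots)=\cdots\otimes_{\cB}aa'\otimes_{\cB}\cdots
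\]
makes $\cR=\bigoplus_{n\ge0}\cR_n$ a graded algebra with $\cR_0=\cA$, and identifies $\cR_n\otimes_{\cA}\cR_1$ with $\cR_n\otimes_{\cB}\cA=\cR_{n+1}$. The element $x=1\otimes_{\cB}1$ commutes with $\cB$, and
\[
a^0\otimes_{\cB}a^1\otimes_{\cB}\cdots\otimes_{\cB}a^n=a^0xa^1\cdots xa^n .
\]
Erasing and doubling $x$ are $\cA$-bimodule maps on $\cR_1$,
\[
\mu(axa')=aa',\qquad \delta(axa')=axxa'.
\]
We write $[w]$, without a subscript, for the class of $w\in\cR$ modulo $[\cR,\cA]$.

\begin{Lemma}\label{words}
The map $[w]_{\cB}\mapsto[wx]$ identifies $\rC_n(\cA\mid\cB)$ with $[\cR_{n+1}]_{\cA}$. Under this identification, for $u_0,\dots,u_n\in\cR_1$ and $0\le i\le n$,
\begin{align*}
d_i[u_0\cdots u_n]&=[u_0\cdots\mu(u_i)\cdots u_n]\qquad(n\ge1),\\
s_i[u_0\cdots u_n]&=[u_0\cdots\delta(u_i)\cdots u_n],\\
t_n[u_0\cdots u_n]&=[u_nu_0\cdots u_{n-1}].
\end{align*}
\end{Lemma}

\begin{proof}
The map is well defined because $[bwx]=[wxb]=[wbx]$ for $b\in\cB$. Its inverse is $[wxa]\mapsto[aw]_{\cB}$. This is well defined because $(w,a)\mapsto[aw]_{\cB}$ is $\cB$-balanced and agrees on $(a'w,a)$ and $(w,aa')$.

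Both sides of each of the three formulas are unchanged when an element of $\cA$ is moved from the right end of $u_j$ to the left end of $u_{j+1}$, with indices modulo $n+1$. By multilinearity we may therefore take $u_j=a^jx$ for all $j$. The formulas are then the definitions of Subsection~\ref{relative}. For $d_n$ one uses $[a^0x\cdots a^{n-1}xa^n]=[a^na^0x\cdots a^{n-1}x]$.
\end{proof}

\subsection{The isomorphism of cyclic modules}

In this subsection $\cA=\cH$, and $\cB\subseteq\cH$ is a homogeneous $\cC$-Galois extension. Let $\tau\colon\cC\to\cR_1$ be the translation map, $\tau(c)=\can^{-1}(1\otimes c)$. Since $\can(S(g\ps1)\otimes_{\cB}g\ps2)=1\otimes\wbar g$, we have
\begin{equation}\label{tau}
\tau(\wbar g)=S(g\ps1)\,x\,g\ps2 .
\end{equation}
Extend $\tau$ to tensors by $\tau(c^0\otimes\cdots\otimes c^n)=\tau(c^0)\cdots\tau(c^n)$. For any such tensor $v$ and any $p\in\cH$,
\begin{equation}\label{move}
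\tau(v\cdot p)=S(p\ps1)\,\tau(v)\,p\ps2,
\qquad\text{and hence}\qquad
\tau(v)\,p=p\ps1\,\tau(v\cdot p\ps2).
\end{equation}
Indeed, for $v\in\cC$ the first identity is~\eqref{tau} applied to $gp$. It passes to products because the inner factors $p\ps2S(p\ps3)$ cancel.

\begin{Lemma}\label{bijection}
The formula $\psi_n(v\otimes_{\cH}h)=[h\,\tau(v)]$ defines a linear isomorphism
\[
\psi_n\colon\ \cC^{\otimes n+1}\otimes_{\cH}\ad(\cH)\longrightarrow[\cR_{n+1}]_{\cH}=\rC_n(\cH\mid\cB).
\]
\end{Lemma}

\begin{proof}
Applying $\cR_m\otimes_{\cH}-$ to the isomorphism $\can^{-1}\colon\cH\otimes\cC\to\cR_1$ gives a bijection $\cR_m\otimes\cC\to\cR_{m+1}$, $w\otimes c\mapsto w\tau(c)$. Composing these for $m=0,\dots,n$, we find that
\[
\theta\colon\ \cC^{\otimes n+1}\otimes\cH\longrightarrow\cR_{n+1},\qquad v\otimes h\mapsto h\,\tau(v),
\]
is bijective. By~\eqref{move}, its value on a defining relation of $\otimes_{\cH}$ is
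\begin{equation}\label{key}
\theta\big(v\cdot p\otimes h-v\otimes p\ps2hS(p\ps1)\big)=\big[hS(p\ps1)\tau(v),\ p\ps2\big].
\end{equation}
The endomorphism $h\otimes p\mapsto hS(p\ps1)\otimes p\ps2$ of $\cH\otimes\cH$ is onto, as it sends $hp\ps1\otimes p\ps2$ to $h\otimes p$. So the elements~\eqref{key} have the same span as all the commutators $[h\tau(v),p]$, namely $[\cR_{n+1},\cH]$. Therefore $\theta$ induces an isomorphism of the quotients.
\end{proof}

The explicit maps of~\cite{MS15} can now be read off. Substituting~\eqref{tau} and moving the final $g^n\ps2$ to the front gives
\begin{multline}\label{psi}
\psi_n\big((\wbar{g^0}\otimes\cdots\otimes\wbar{g^n})\otimes_{\cH}h\big)\\
=\big[g^n\ps2hS(g^0\ps1)\otimes_{\cB}g^0\ps2S(g^1\ps1)\otimes_{\cB}\cdots\otimes_{\cB}g^{n-1}\ps2S(g^n\ps1)\big]_{\cB}.
\end{multline}
Since $x=\tau(\wbar1)$, identity~\eqref{move} gives $h\tau(v)\,px=hp\ps1\,\tau(v\cdot p\ps2\otimes\wbar1)$. Starting from $h^0x=h^0\tau(\wbar1)$ and taking $p=h^1,\dots,h^n$ in turn, we bring the word $h^0x\cdots h^nx$ to the form $h\tau(v)$. The result is
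\begin{multline}\label{phi}
\psi_n^{-1}\big([h^0\otimes_{\cB}\cdots\otimes_{\cB}h^n]_{\cB}\big)\\
=\big(\wbar{h^1\ps2\cdots h^n\ps2}\otimes\wbar{h^2\ps3\cdots h^n\ps3}\otimes\cdots\otimes\wbar{h^n\ps{n+1}}\otimes\wbar1\big)\otimes_{\cH}h^0h^1\ps1\cdots h^n\ps1 .
\end{multline}

\begin{Theorem}\label{main}
Let $\cC=\cH/\cI$ be the quotient of a Hopf algebra by a coideal right ideal, and assume that $\cH$ is $\cC$-Galois over $\cB=\cH^{\co\cC}$. Then the maps
\[
\psi_n\colon\ \rC_n(\cC,\ad(\cH))_{\cH}\longrightarrow \rC_n(\cH\mid\cB)
\]
given by~\eqref{psi} form an isomorphism of cyclic modules, with inverse~\eqref{phi}.
\end{Theorem}

\begin{proof}
By Lemma~\ref{bijection}, only the structure maps remain to be compared. For $c=\wbar g$,
\begin{align}
\mu(\tau(c))&=S(g\ps1)g\ps2=\varepsilon(c),\label{erase}\\
\delta(\tau(c))&=S(g\ps1)\,xx\,g\ps2=S(g\ps1)\,x\,g\ps2S(g\ps3)\,x\,g\ps4=\tau(\Delta c).\label{double}
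\end{align}
Lemma~\ref{words}, applied to $[h\tau(c^0)\cdots\tau(c^n)]$, now shows that $\psi$ commutes with every face and every degeneracy. For $v\in\cC^{\otimes n}$ and $c\in\cC$, the same lemma and~\eqref{move} give
\begin{equation}\label{rotate}
t_n[h\,\tau(v)\tau(c)]=[\tau(c)\,h\,\tau(v)]=[h\ps1\,\tau(c\cdot h\ps2)\tau(v)],
\end{equation}
where the factor $\tau(v)$ is absent if $n=0$. This is the image under $\psi_n$ of~\eqref{hopf-t} with $m=h$.
\end{proof}

\begin{Remark}
The proof uses neither flatness of $\cH$ over $\cB$ nor invertibility of $S$. Nor does it assume that $\rC_\bullet(\cC,\ad(\cH))_{\cH}$ is a cyclic module. The computations were made on representatives $v\otimes h$, so they also prove that the Hopf-cyclic operators descend to $\otimes_{\cH}$ and satisfy the cyclic relations.
\end{Remark}

\subsection{Comparison with the non-homogeneous case}

In this subsection we show that the same argument covers the Galois case of~\cite{MS17}. Let $\cA$ be a right $\cH$-comodule algebra and $\cC$ a right $\cH$-module coalgebra with a group-like element $e$. Put $\cB=\{b\in\cA\mid b\ns0\otimes e\cdot b\ns1=b\otimes e\}$. The Galois condition is now the bijectivity of
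\[
\can\colon\ \cA\otimes_{\cB}\cA\longrightarrow\cA\otimes\cC,
\qquad a\otimes_{\cB}a'\mapsto aa'\ns0\otimes e\cdot a'\ns1 .
\]
The SAYD module constructed in~\cite{MS17} is
\[
\cM=(\cH\otimes\cA)\big/\operatorname{span}\{ha'\ns1\otimes aa'\ns0-h\otimes a'a\}.
\]
Here $\cH$ acts by left multiplication on the first factor, and the coaction sends $[h\otimes a]$ to $[h\ps2\otimes a\ns0]\otimes h\ps3a\ns1S(h\ps1)$.

\begin{Theorem}[cf.~\cite{MS17}]
If $\can$ is bijective and $\tau(c)=\can^{-1}(1\otimes c)$, then $v\otimes_{\cH}[1\otimes a]\mapsto[a\,\tau(v)]$ is an isomorphism of cyclic modules $\rC_\bullet(\cC,\cM)_{\cH}\to\rC_\bullet(\cA\mid\cB)$.
\end{Theorem}

\begin{proof}
From the definition of $\can$ we get $\can(\tau(c)a)=a\ns0\otimes c\cdot a\ns1$. Hence
\begin{equation}\label{move2}
\tau(v)\,a=a\ns0\,\tau(v\cdot a\ns1)
\end{equation}
for $v\in\cC$, and by iteration for all tensors $v$. As in Lemma~\ref{bijection}, $\theta(v\otimes a)=a\tau(v)$ is a bijection $\cC^{\otimes n+1}\otimes\cA\to\cR_{n+1}$. By right exactness, $\cC^{\otimes n+1}\otimes_{\cH}\cM$ is the quotient of its domain by the span of the elements $v\cdot a'\ns1\otimes aa'\ns0-v\otimes a'a$. By~\eqref{move2}, $\theta$ sends these to the commutators $[a\tau(v),a']$, so it induces an isomorphism of the quotients.

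Consider the left $\cA$-linear maps $a\tau(c)\mapsto a\varepsilon(c)$ and $a\tau(c)\mapsto a\tau(\Delta c)$ on $\cR_1$. Since $x=\tau(e)$, they send $xa=a\ns0\tau(e\cdot a\ns1)$ to $a$ and to $a\ns0\tau((e\otimes e)\cdot a\ns1)=xxa$, respectively. They are therefore $\mu$ and $\delta$. Thus $\mu\tau=\varepsilon$ and $\delta\tau=\tau\Delta$, as in~\eqref{erase} and~\eqref{double}, which settles the faces and degeneracies. Finally, as in~\eqref{rotate}, $t_n[a\tau(v)\tau(c)]=[a\ns0\tau(c\cdot a\ns1)\tau(v)]$. This is the image of~\eqref{hopf-t} with $m=[1\otimes a]$.
\end{proof}

\subsection{The case of a discrete group}

Let $K$ be a subgroup of a group $G$, and take $\cH=kG$, $\cC=k[K\backslash G]$ and $\cB=kK$. Then $\cR$ is the algebra of the monoid obtained from $G$ by adjoining a letter $x$ commuting with $K$, and $\tau(Kg)=g^{-1}xg$. The bijectivity of $\theta$ says that a word containing $n+1$ letters $x$ can be written as
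\[
h\,(g_0^{-1}xg_0)\cdots(g_n^{-1}xg_n)
\]
for a unique $h\in G$ and unique cosets $Kg_0,\dots,Kg_n$. Conjugating this word by $p\in G$ replaces $h$ by $p^{-1}hp$ and each $Kg_i$ by $Kg_ip$. Theorem~\ref{main} thus identifies words up to conjugation by $G$ with the $G$-orbits in $(K\backslash G)^{n+1}\times\ad(G)$, which accounts for the adjoint coefficients.

\end{document}
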